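\documentclass[11pt]{article}
\usepackage{fullpage,parskip}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\near}{\textup{\texttt{near}}}

\title{Tight Bounds for Portfolios and for\\ Fair Subsidized Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A portfolio is a small set of solutions that contains a good solution for every objective in a given class. Gupta, Moondra and Singh constructed portfolios for several classes and applied them to Fair Subsidized Facility Location (FSFL), where the losses of open facilities may not exceed a fraction $\delta$ of the revenue. Their main theorem is an $O(1/\delta)$-approximation with subsidy $2\delta+\theta$, where $\theta$ bounds the ratio of a client's revenue to a facility's cost. They asked whether the dependence on $1/\delta$ is necessary.

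We answer this for every fixed $L_p$ norm of the group distances. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best possible ratio is $\Theta(1)$ for $p=1$, $\Theta(\log(1/\delta))$ for $1<p<\infty$, and $\Theta(1/\delta)$ for $p=\infty$. For $p=1$ we also lower the subsidy to $\delta+\theta$. In addition, we show that the optimal size of a $(1+\varepsilon)$-approximate portfolio for conic combinations of $N$ objectives with imbalance $u\ge2$ is $(\Theta(\log u/\sqrt{\varepsilon}))^{N-1}$.
\end{abstract}

\section{Introduction}

A planner who places pharmacies must weigh the travel distances of different communities against each other, and must also keep the pharmacies solvent. Gupta, Moondra and Singh \cite{GMS} proposed a framework that addresses both demands. The planner receives a short list of solutions that covers a whole class of objectives, and may let some facilities run at a bounded loss. In this paper we determine how long such a list must be for conic combinations, and how well facilities can be placed when the permitted loss is small.

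\textbf{Portfolios.} Let $\mathbf C$ be a class of objectives to be minimized over a set $\mathcal D$. A set $P\subseteq\mathcal D$ is an \emph{$\alpha$-approximate portfolio} if $\min_P h\le\alpha\min_{\mathcal D}h$ for all $h\in\mathbf C$. Starting from base functions $h_1,\dots,h_N$, we consider the class of conic combinations $\sum_i\lambda_ih_i$ with $\lambda\ge0$, and the class of $L_p$ norms of $(h_1,\dots,h_N)$.

\textbf{Fair Subsidized Facility Location.} An instance of FSFL has clients $C$ and facilities $F$ in a metric space. Client $j$ has revenue $r_j\ge0$ and memberships $\mu_{j,s}\ge0$ in groups $s\in[t]$. Facility $f$ has operating cost $c_f\ge 0$. A solution opens $F'\subseteq F$ and chooses an assignment $\Pi:C\to F'$. It is \emph{$\delta$-subsidized} if
\[
\sum_{f\in F'}\Big(c_f-\sum_{j:\Pi(j)=f}r_j\Big)^+\le\delta R,\qquad\text{where } R=\sum_{j\in C}r_j .
\]
With $d_j=\dist(j,\Pi(j))$, its objective value is
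\[
g(d)=\Big\|\Big(\sum_{j\in C}\mu_{j,s}d_j\Big)_{s\in[t]}\Big\|_p .
\]
We write $\OPT$ for the least value of a $\delta$-subsidized solution, and assume that one exists. The instance has \emph{$\theta$-small revenues} if $r_j\le\theta c_f$ for all $j$ and $f$.

\subsection{Technical Results}

\subsubsection{Portfolios for Conic Combinations}

Positive base functions have \emph{imbalance} at most $u$ if $h_i(x)\le u\,h_j(x)$ for all $i,j,x$. Given a $\beta$-approximate oracle for conic combinations, \cite[Theorem 1]{GMS} constructs a $\beta(1+\varepsilon)$-approximate portfolio of size $N(12\log(4Nu/\varepsilon)/\varepsilon)^{N-1}$. We find the right size up to an absolute constant in the base.

\begin{theorem}\label{thm:conic}
Let $N\ge2$, $u\ge2$ and $\varepsilon\in(0,1]$.
\begin{enumerate}
\item[(A)] For base functions of imbalance at most $u$, a $\beta(1+\varepsilon)$-approximate portfolio for conic combinations of size $\big(O(\log u/\sqrt\varepsilon)\big)^{N-1}$ can be constructed. It needs only the oracle calls that \cite[Theorem 1]{GMS} makes for accuracy $\varepsilon/3$.
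\item[(B)] For some base functions of imbalance $u$, every $(1+\varepsilon)$-approximate portfolio has size at least $\big(\ln u/(55\sqrt\varepsilon)\big)^{N-1}$.
\end{enumerate}
\end{theorem}

\subsubsection{Bicriteria Oracles for Facility Location}

FSFL has no constant-factor approximation that keeps the subsidy exactly, unless $\mathrm P=\mathrm{NP}$ \cite[Theorem 3]{GMS}. The main theorem of \cite{GMS} (Theorem 4 there) finds a $(2\delta+\theta)$-subsidized solution of value $O(\max\{1,1/\delta\})\OPT$. This ratio is constant for $\delta\ge1$, but it is large for subsidies of a few percent, as used in their experiments. Our main result improves it.

\begin{theorem}\label{thm:main}
Let $\delta\in[0,1]$. For instances of FSFL with $\theta$-small revenues, randomized polynomial-time algorithms find the following with high probability.
\begin{enumerate}
\item[(A)] For $p=1$: a $(\delta+\theta)$-subsidized solution of value $O(1)\cdot\OPT$.
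\item[(B)] For any $p\in[1,\infty]$ and $\eta\in(0,1]$: a $(\delta+\eta+\theta)$-subsidized solution of value
\[
O\big(\min\{p,\log 2t\}+\log(1/\eta)\big)\cdot\OPT .
\]
\end{enumerate}
The implied constants are absolute.
\end{theorem}

The logarithm in (B) is needed for every $p>1$. For $p=\infty$ and an unbounded number of groups, the ratio of \cite{GMS} cannot be improved.

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ with the following property. Fix $p\in(1,\infty]$, $\theta>0$, and $\eta>0$ sufficiently small in terms of $p$. For instances with $\theta$-small revenues it is NP-hard to distinguish between two cases:
\begin{itemize}
\item some $0$-subsidized solution has value at most $3$;
\item every $\eta$-subsidized solution has value at least $c(1-1/p)\log(1/\eta)$ if $p<\infty$, and at least $c/\eta$ if $p=\infty$.
\end{itemize}
\end{theorem}

Take $\eta=\delta$ in Theorem~\ref{thm:main}, and $\theta\le\delta$, $\eta=3\delta$ in Theorem~\ref{thm:hard}. This gives Table~\ref{tab:summary}, which settles the question in the conclusion of \cite{GMS}.

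\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & $p=1$ & fixed $p\in(1,\infty)$ & $p=\infty$\\
\midrule
Upper bound of \cite{GMS} & $O(1/\delta)$ & $O(1/\delta)$ & $O(1/\delta)$\\
Optimal ratio & $\Theta(1)$ & $\Theta(\log(1/\delta))$ & $\Theta(1/\delta)$\\
\bottomrule
\end{tabular}
\caption{Ratios for FSFL with subsidy $2\delta+\theta$ as $\delta\to0$, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$.}
\label{tab:summary}
\end{table}

The portfolios of \cite[Corollary 1]{GMS} improve accordingly.

\begin{corollary}\label{cor:portfolio}
For $t\ge2$, $\delta\in(0,1]$ and $\theta$-small revenues, one can find in randomized polynomial time $\lceil\log_2t\rceil$ solutions, each $(2\delta+\theta)$-subsidized, such that for every $p\in[1,\infty]$ one of them has ratio $O\big(\min\{1/\delta,\ \min\{p,\log t\}+\log(1/\delta)\}\big)$.
\end{corollary}

Both algorithms treat closing a facility, or replacing it by a cheaper one, as an \emph{option} that can be bought. Buying it releases revenue, which is then routed to facilities in deficit. For general $p$, a greedy procedure shrinks the deficit geometrically. For $p=1$, a fixed-point argument first produces a fractional routing that uses only a small part of each capacity. We round it in stages whose costs and loads decrease geometrically.

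\subsection{Outline}

Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:conic} proves Theorem~\ref{thm:conic}(A). Section~\ref{sec:fsfl} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:portfolio}, and Section~\ref{sec:conclusion} lists open questions. The portfolio lower bound is in Appendix~\ref{app:conic}, two deferred lemmas are in Appendix~\ref{app:omitted}, and Theorem~\ref{thm:hard} is proved in Appendix~\ref{app:hard}.

\section{Related Work}\label{sec:related}

Portfolios for conic combinations are also known as convex approximation sets \cite{DY}. Grid constructions go back to Papadimitriou and Yannakakis \cite{PY}, and their size bounds grow at least like $\varepsilon^{-(N-1)}$ \cite{HRT,GMS}. Recent work gives adaptive algorithms \cite{NRTW} and coordinatewise covers of convex sets \cite{CLMQZ}. The exponent $(N-1)/2$ is classical in the approximation of convex bodies by polytopes. Theorem~\ref{thm:conic}(A) is a short reduction to the form of that result due to Nasz\'odi, Nazarov and Ryabogin \cite{NNR}.

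With $\delta=0$, unit revenues and the sum of distances as objective, FSFL becomes lower-bounded facility location without opening costs. Svitkina \cite{Svi} gave a constant approximation for uniform lower bounds, and Li \cite{Li} for general ones. We take from them the view of a closed facility as a supplier and the use of the nearest-neighbor forest. Their reductions to capacitated facility location rely on all units of revenue being equally expensive to move. In FSFL a client's weight is unrelated to its revenue, even for $p=1$, and the subsidy acts as revenue that moves for free. Dabas \cite{Dab} recently handled a related global budget in capacitated facility location with outliers.

We use the filtering of Charikar, Guha, Tardos and Shmoys \cite{CGTS} and the round-or-cut method \cite{CFLP}; see also \cite{DL}. The idea of testing a fractional point by flows in the residual network of a partial assignment is due to An, Singh and Svensson \cite{ASS}. Our greedy algorithm is modeled on Wolsey's analysis of submodular cover \cite{Wol}. As in \cite{GMS}, the last rounding step builds on Shmoys and Tardos \cite{ST}.

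Our hardness proof for finite $p$ starts from the set systems of Lund and Yannakakis \cite{LY}. Long paths of tight capacities were used for a similar purpose by Bandyapadhyay et al.\ \cite{BBIV}. For $p=\infty$, hardness in terms of the number of groups is known for robust $k$-median \cite{BCMN}. We need a gap in terms of the slack in the budget, and obtain it by a long-code reduction in the style of Bansal and Khot \cite{BaK} from the games of Bhangale and Khot \cite{BhK}.

\section{Portfolios for Conic Combinations}\label{sec:conic}

We use the following theorem \cite{NNR}. If $Q\subset\R^n$ is a convex body with centroid $o$ and $0<\varepsilon'<1/2$, then some polytope $Q'$ with $e^{O(n)}\varepsilon'^{-(n-1)/2}$ vertices satisfies $(1-\varepsilon')Q+\varepsilon'o\subseteq Q'\subseteq Q$.

\begin{proof}[Proof of Theorem~\ref{thm:conic}(A)]
Take the finite $\beta(1+\varepsilon/3)$-approximate portfolio of \cite{GMS}, and identify each solution with its vector $h=(h_1,\dots,h_N)$. Partition these vectors by the value of $(\lfloor\log_2(h_i/h_N)\rfloor)_{i<N}$. There are at most $(2\log_2u+2)^{N-1}$ parts.

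Fix a part. Rescaling coordinates does not change the class of conic combinations, so assume that $h_i/h_N\in[1,2)$ throughout the part and that the least value of $h_N$ is $1$. The vector attaining this value dominates all vectors with $h_N\ge2$, which we discard. The convex hull $Q$ of the remaining vectors lies in $[1,4]^N$.

Apply the theorem in the affine hull of $Q$ with $\varepsilon'=\varepsilon/9$. Each vertex of $Q'$ is a convex combination of at most $N+1$ vectors of the part, and we keep these. For any $\lambda\ge0$ and $h\in Q$, the best kept vector has value at most
\[
(1-\varepsilon')\lambda^\top h+\varepsilon'\lambda^\top o\le(1+3\varepsilon')\lambda^\top h .
\]
Thus $(O(1/\sqrt\varepsilon))^{N-1}$ vectors per part give ratio $\beta(1+\varepsilon/3)^2\le\beta(1+\varepsilon)$. Such a subset can be found by exhaustive search, without further oracle calls.
\end{proof}

\section{Fair Subsidized Facility Location}\label{sec:fsfl}

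We assume $R>0$, since otherwise it is optimal to open all facilities of cost zero. We also assume $p\le\lceil\log_22t\rceil$, because lowering $p$ to this value changes $g$ by a factor of at most $2$. Fix an optimal solution $(F^*,\Pi^*)$ with distances $d^*$. By trying polynomially many powers of two, we may assume that we know $B\in[2\OPT,4\OPT]$. If $\OPT=0$, we take $B>0$ so small that our guarantees force the value zero.

Let $y^*_{jf}=1$ if $f$ is the facility of $F^*$ nearest to $j$, with ties broken arbitrarily, and $y^*_{jf}=0$ otherwise. For $y\in\R^{C\times F}$ put $d_j=\sum_fy_{jf}\dist(j,f)$. The conditions
\[
y\ge0,\qquad \sum_fy_{jf}\ge1\ \ (j\in C),\qquad g(d)\le B
\]
hold on a box $Y=y^*+[0,2^{-\mathrm{poly}}]^{C\times F}$. We run the ellipsoid method with target $Y$. For each query $y$ we either construct a solution or return a \emph{cut}, that is, a linear inequality valid on $Y$ and violated by $y$. Only polynomially many queries can end in a cut. From now on, fix a query that satisfies the three conditions, and an integer $K\ge2$ to be chosen later.

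\subsection{Centers, Options and Plans}

\textbf{Centers.} Scan the clients by increasing $d_j$, and make $j$ a \emph{center} if no earlier center is within distance $4Kd_j$. Let $V$ be the set of centers. The \emph{home} $v(j)$ of client $j$ is its nearest center. Put $L_v=\frac14\dist(v,V\setminus\{v\})$, which is infinite if $|V|=1$. Then
\begin{equation}\label{eq:centers}
\dist(j,v(j))\le4Kd_j,\quad d_{v(j)}\le2d_j,\quad L_v>Kd_v,\quad \dist(j,v)\ge2L_v\ \text{ for } v\ne v(j).
\end{equation}
For the second inequality, take a center $v$ with $d_v\le d_j$ and $\dist(j,v)\le4Kd_j$. If $v\neq v(j)$, then $4Kd_{v(j)}<\dist(v,v(j))\le8Kd_j$. The others follow directly from the construction.

The sets $\near_v=\{f:\dist(v,f)<L_v\}$ are disjoint. The \emph{base facility} of $v$ is the cheapest facility within distance $Kd_v$ of $v$. It lies in $\near_v$, and we denote its cost by $b_v$.

\textbf{Options.} The \emph{saving} of facility $f$ at $v$ is $(b_v-c_f)^+$ if $f\in\near_v$, and $b_v$ otherwise. An \emph{option} $i$ at $v$ is a nonempty set consisting of all facilities whose saving at $v$ lies in $(\sigma_i/2,\sigma_i]$, where $\sigma_i\in\{b_v,b_v/2,b_v/4,\dots\}$. Let $I$ be the set of options at all centers. For $S\subseteq I$, let $S_v$ be its options at $v$. For $i\in I_v$ define
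\[
z_i=\sum_{f\in i}y_{vf},\qquad \rho_i=\min_{f\in i}\dist(v,f),\qquad
\pi^i_j=\begin{cases}(\rho_i-4Kd_j)^+&\text{if }v(j)=v,\\0&\text{otherwise.}\end{cases}
\]
We call $\pi^i\in\R^C$ the \emph{price} of $i$, and write $\pi(S)=\sum_{i\in S}\pi^i$. A facility with positive saving at $v$ is farther than $Kd_v$ from $v$, and $\sum_{i\in I_v}z_i\rho_i\le d_v$. Hence
\begin{equation}\label{eq:z}
\sum_{i\in I_v}z_i\le\frac1K,\qquad\sum_{i\in I}z_i\pi^i\le2d .
\end{equation}
In all cuts below, the centers, options and prices are held fixed, and $z$ is regarded as a linear function of $y$.

\textbf{Allocations.} Represent the subsidy by a dummy client with revenue $\delta R$ and no group membership, placed at any center. An \emph{allocation} is an array $a\ge0$ with $\sum_{v\in V}a_{jv}=r_j$ for each client of positive revenue, including the dummy. Clients without revenue always stay with their home. Write $a(v)=\sum_ja_{jv}$. Let $\ell_{jv}=\dist(j,v)$ for $v\ne v(j)$, and $\ell_{j,v(j)}=0$.

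\begin{lemma}\label{lem:opt}
There are an allocation $a^*$ and a set $I^*$ with at most one option at each center such that
\begin{enumerate}
\item $z_i\ge1$ on $Y$ for all $i\in I^*$;
\item $\pi(I^*)\le d^*$, and $\ell_{jv}\le2d^*_j$ whenever $j\in C$ and $a^*_{jv}>0$;
\item $a^*(v)\ge b_v-E_v$ for all $v$, where $E_v=\sum_{i\in I^*_v}\sigma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each center $v$, put in $I^*$ the option, if any, that contains the facility $f$ with $y^*_{vf}=1$. This gives Part 1. Allocate $j$ to $v$ if $\Pi^*(j)\in\near_v$, and to its home if there is no such $v$. Let the dummy give each $v$ the losses incurred in $\near_v$, with any remainder placed arbitrarily. If $f\in\near_v$ then $a^*(v)\ge c_f$, and otherwise the saving of $f$ is $b_v$. This gives Part 3.

If $v(j)=v$, then $\dist(v,F^*)\le4Kd_j+d_j^*$, so $\pi(I^*)\le d^*$. If $j$ is allocated to $v\neq v(j)$, then $d_j^*\ge\dist(j,v)-L_v\ge\ell_{jv}/2$ by \eqref{eq:centers}.
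\end{proof}

In particular, $\sum_vb_v\le(1+\delta)R+\sum_iz_i\sigma_i$ is valid on $Y$. Unless this is a cut, \eqref{eq:z} gives
\begin{equation}\label{eq:total}
\sum_vb_v\le4R .
\end{equation}

\textbf{Plans.} An \emph{$\eta$-plan} consists of an allocation $a$ and a set $S\subseteq I$ of \emph{bought} options with
\[
\sum_v\Big(b_v-a(v)-\frac14\sum_{i\in S_v}\sigma_i\Big)^+\le\eta R .
\]
Its \emph{value} is $\val(a,S)=g(\pi(S))+g(\ell(a))+p\,J(a)^{1/p}$, where $\ell(\cdot)$ and $J(\cdot)$ are the linear maps
\[
\ell(a)_j=\sum_v\frac{a_{jv}}{r_j}\ell_{jv},\qquad J(a)=\sum_{j,v}\frac{a_{jv}}{r_j}\sum_s(\mu_{j,s}\ell_{jv})^p .
\]
The term $J$ will control the fluctuations caused by making assignments integral. We first turn plans into solutions, and then show how to find plans of small value.

\subsection{Finding an Integral Set of Facilities}

A plan uses only a quarter of each bought option. This leaves enough revenue for any two centers to pay for one facility together.

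\begin{lemma}\label{lem:facilities}
Given an $\eta$-plan, one can find $\phi:V\to F$ such that opening $\phi(V)$ and sending the revenue of real clients allocated to $v$ to $\phi(v)$ has total loss at most $(\delta+\eta)R$. Moreover, for all $j\in C$ and $v\in V$,
\begin{equation}\label{eq:phi}
\dist(j,\phi(v))\le60Kd_j+14\pi(S)_j+8\ell_{jv}.
\end{equation}
\end{lemma}

\begin{proof}
Give the dummy up to $\eta R$ more revenue to remove the shortfall. The numbers $\sigma_i$ at a center decrease geometrically, so now $a(v)\ge b_v-\frac12\max_{i\in S_v}\sigma_i$, with an empty maximum equal to zero. It suffices to make all open facilities break even when the dummy's revenue is counted.

If $S_v=\emptyset$, let $\phi(v)$ be the base facility. Otherwise take $i\in S_v$ with the largest $\sigma_i$, and the facility $f\in i$ nearest to $v$. If $f\in\near_v$, set $\phi(v)=f$; then $c_f<b_v-\sigma_i/2\le a(v)$. If $f\notin\near_v$, call $v$ \emph{closed}. In that case $\rho_i\ge L_v$ and $a(v)\ge b_v/2$.

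Let $n(v)$ be the nearest other center to $v$, so that $\dist(v,n(v))=4L_v$ and $L_{n(v)}\le L_v$. Take a maximal matching among the pairs $\{v,n(v)\}$ in which both centers are closed and $L_{n(v)}\ge L_v/2$. Map each matched pair to the cheaper of its two base facilities. The pair pays for this facility, and each member $w$ is within $10L_w$ of it.

For the other closed centers, in increasing order of $L_v$, set $\phi(v)=\phi(n(v))$. We claim that $\dist(v,\phi(v))\le14L_v$. This is clear if $n(v)$ is matched or is not closed. Otherwise $L_{n(v)}<L_v/2$ by maximality, and induction gives the bound $4L_v+7L_v$.

Every center therefore satisfies both $\dist(v,\phi(v))\le14L_v$ and $\dist(v,\phi(v))\le14\max\{Kd_v,\max_{i\in S_v}\rho_i\}$. By \eqref{eq:centers}, the first bound gives \eqref{eq:phi} for $v\ne v(j)$, and the second gives it for $v=v(j)$.
\end{proof}

\subsection{Finding Integral Assignments}

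The fractional assignment may send a small part of a client very far, so we cannot round it arbitrarily within its support. Instead, each client samples a constant number of centers independently, and we round within the sampled support. The proof is in Appendix~\ref{app:assign}.

\begin{lemma}\label{lem:assign}
Given an $\eta$-plan with $\eta\le1$, a randomized polynomial-time algorithm finds, with constant probability, a $(\delta+\eta+0.9\,\theta)$-subsidized solution of value $O(KB+\val(a,S))$.
\end{lemma}

\subsection{Finding a Plan for General $p$}\label{sec:greedy}

A \emph{link} is a pair $(j,v)$ of a client with positive revenue and a center. A \emph{route} consists of centers $v_0,\dots,v_k$ and links $(j_1,v_0),\dots,(j_k,v_{k-1})$, where $k=0$ is allowed. \emph{Pushing} an amount along it moves that much revenue of $j_h$ from $v_{h-1}$ to $v_h$, for each $h$. A \emph{flow} $\xi$ is a nonnegative weighting of routes. We write $\xi(e)$ for its load on link $e$, $\xi[v]$ for the weight of routes ending at $v$, and $|\xi|$ for its total weight. Let $\inn(\xi)_{jv}$ be the revenue of $j$ that it moves to $v$. For computation, flows are represented by arc variables.

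\begin{lemma}\label{lem:exchange}
Let $a$ be an allocation, and let $o,D\in\R_{\ge0}^V$ satisfy $U_v:=a(v)+o_v+D_v-b_v\ge0$. Put $U^*_v=a^*(v)+o_v+E_v-b_v\ge0$. There is a flow $\xi$ in which weight $U_v+E_v$ starts and weight $D_v+U^*_v$ ends at each $v$, with $\inn(\xi)\le a^*$ and load at most $a_{jv}$ on each link $(j,v)$.
\end{lemma}

\begin{proof}
Move each client's revenue directly from its places in $a$ to its places in $a^*$. The net outflow from $v$ is $a(v)-a^*(v)=(U_v+E_v)-(D_v+U_v^*)$. Decompose these movements into routes and cycles, and drop the cycles.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $\Lambda=1+\ln(4/\eta)$ and $K=\lceil32\Lambda\rceil$. In polynomial time one can find a cut or an $\eta$-plan of value $O((p+\Lambda)B)$.
\end{lemma}

\begin{proof}
We maintain an allocation $a$, a set $S$, and the amount $o_v$ drawn so far from options at $v$. The \emph{deficit} at $v$ is $D_v=(b_v-a(v)-o_v)^+$, the \emph{surplus} is $U_v=(a(v)+o_v-b_v)^+$, and $\Delta=\sum_vD_v$. Initially all clients are at home, $S=\emptyset$ and $o=0$, so $\Delta\le4R$ by \eqref{eq:total}. We stop when $\Delta\le\eta R$.

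Let $A$ be the sum of $\inn(\xi)$ over the flows pushed so far, and define
\[
\Psi=g\big(\pi(S)+\ell(A)\big)^p+p^pJ(A)+(2pB)^p,\qquad T=\Psi^{1/p}\ge2pB .
\]
Since $a_{jv}\le A_{jv}$ for $v\ne v(j)$, we have $\val(a,S)\le3T$.

\textbf{Moves.} A \emph{move} is a flow with link loads at most $a$ and with $\xi[v]\le D_v$ for all $v$. For $i\in I$, an \emph{$i$-move} starts at the center of $i$ and has $|\xi|\le\sigma_i$. Performing a nonzero $i$-move adds $i$ to $S$, draws $|\xi|$ from $i$, and pushes $\xi$. A \emph{$0$-move} starts at most $U_v$ at each $v$, and is simply pushed. In both cases $\Delta$ drops by $|\xi|$. The \emph{merit} of a move is
\[
\frac{|\xi|}{\Delta}-\frac{\text{increase of }\Psi}{14pBT^{p-1}} .
\]
Put $m=|I|+1$ and $z_0=1$. By convex programming, compute for each $i\in I\cup\{0\}$ an $i$-move $\xi^i$ whose merit $\gamma_i\ge0$ is within $1/(4m)$ of the maximum.

\textbf{The cut.} We claim that $\sum_{i\in I\cup\{0\}}z_i\gamma_i\ge1/4$ is valid on $Y$. In Lemma~\ref{lem:exchange}, keep the routes that end in the deficits and group them by origin. This gives one move for each $i\in I^*\cup\{0\}$, with total weight $\Delta$. Because $x\mapsto x^p$ is convex, the separate increases of $\Psi$ sum to at most their joint increase. By Lemma~\ref{lem:opt}, $g(\pi(I^*)+\ell(a^*))\le3\OPT\le2B$ and $J(a^*)\le(2\OPT)^p\le B^p$. The joint increase is therefore at most
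\[
2pB(T+2B)^{p-1}+(pB)^p\le(2e+1)pBT^{p-1}\le7pBT^{p-1}.
\]
So the merits of these moves sum to at least $1/2$, and the claim follows from Lemma~\ref{lem:opt}. If the query violates the inequality, we return it.

\textbf{A step.} If some option $i\notin S$ has $\gamma_i>0$, perform $\xi^i/8$. Otherwise perform the moves $(z_i/m)\xi^i$ for $i\in S\cup\{0\}$ simultaneously. This is feasible because the coefficients sum to at most $1$. Let $\varphi$ be the fraction of $\Delta$ that the step removes. A step of the second kind has $\varphi\ge1/(4m)$.

Nonnegativity of the merits and convexity show that either kind of step increases $\Psi$ by at most $112pBT^{p-1}\varphi$. It therefore increases $T$ by at most $112B\varphi$. The fractions $\varphi$ sum to at most $\Lambda$ over the whole run, so at the end $T\le2pB+112\Lambda B$.

There are at most $m$ steps of the first kind and $4m\Lambda$ of the second. By \eqref{eq:z}, the total drawn from option $i$ is at most $\sigma_i/8+4m\Lambda\cdot\sigma_i/(Km)\le\sigma_i/4$. Hence $(a,S)$ is an $\eta$-plan.
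\end{proof}

\subsection{Finding a Plan for $p=1$}\label{sec:linear}

Now $g$ is linear. The \emph{rate} of client $j$, and of its links, is $\omega_j=\sum_s\mu_{j,s}/r_j$. Put $\cost(a)=\sum_{j,v}\omega_ja_{jv}\dist(j,v)$. A route costs $\sum_h\omega_{j_h}\dist(v_{h-1},v_h)$ per unit of weight. Pushing a flow $\xi$ increases $\cost(a)$ by at most $\cost(\xi)$, and $\val(a,S)\le g(\pi(S))+2\cost(a)$.

In this subsection each route is labeled with an option at its first center, and $\xi^i$ is the part of $\xi$ with label $i$. Links and options are both called \emph{resources}; the load on option $i$ is $|\xi^i|$. Given $q\in[0,1]^I$ and resource capacities $\kappa$, a flow is \emph{$(q,\kappa)$-spread} if
\[
\xi(e)\le\kappa_e,\qquad\xi^i(e)\le q_i\kappa_e,\qquad\xi^i[v]\le q_i\,\xi[v]
\]
for all resources $e$, options $i$ and centers $v$. We show that a spread flow can be rounded if capacities may be exceeded by a constant factor. We then find a spread flow with enough spare capacity to absorb this factor.

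\subsubsection{Rounding Spread Flows}

The first tool reduces loads by stopping routes early.

\begin{lemma}\label{lem:truncate}
Suppose $\xi^i(e)\le q_i\kappa_e$ for all options $i$ and links $e$, and let $0<\epsilon<1$. In polynomial time one can divide the weight of each route between the full route and its proper prefixes, forming flows $\xi_{\rm full}$ and $\xi_{\rm pre}$, so that for all links $e$, options $i$ and centers $v$,
\[
(\xi_{\rm full}+\xi_{\rm pre})(e)\le\epsilon\kappa_e,\qquad\xi^i_{\rm pre}[v]\le(q_i/\epsilon)\,\xi_{\rm pre}[v].
\]
\end{lemma}

\begin{proof}
The conditions are linear, so it suffices to prove existence. Links with $\kappa_e=0$ are unused. Let every other link $e$ pass a fraction $\beta_e$ of each route that reaches it, and stop the rest just before $e$. Let $G_e(\beta)$ be the weight reaching $e$. By Brouwer's theorem there is a $\beta$ with $\beta_e=\epsilon\kappa_e/\max\{\epsilon\kappa_e,G_e(\beta)\}$ for all $e$.

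The load on $e$ is then at most $\epsilon\kappa_e$. If anything stops at $e$, then $G_e>\epsilon\kappa_e$, and option $i$ contributes at most $q_i\kappa_e$ to $G_e$. Its share of the stopped weight is therefore at most $q_i/\epsilon$. Sum over the links at $v$.
\end{proof}

The second tool says that a random set of options can deliver a constant fraction of a flow, however long the routes are. Here every route ends at a \emph{terminal}, which is an additional resource located at its last center. The proof is in Appendix~\ref{app:sample}.

\begin{lemma}\label{lem:sample}
Let $q\in[0,1/8]^I$. Let $\lambda$ be a flow with $\lambda(e)\le\kappa_e$ and $\lambda^i(e)\le q_i\kappa_e$ for all resources, including terminals, where all data are rational. Suppose every route uses its links in strictly increasing order, for one fixed ordering of the links. Let $S$ contain each option $i$ independently with probability $q_i$. Then there is a flow $\lambda_S$ with labels in $S$ and loads at most $3\kappa$ such that $\E\cost(\lambda_S)\le3\cost(\lambda)$ and $\E\lambda_S(k)\ge\lambda(k)/16$ for every terminal $k$.
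\end{lemma}

\begin{lemma}\label{lem:round}
There is an absolute integer constant $\Gamma\ge1$ with the following property. Given a $(q,\kappa)$-spread flow $\xi$, one can find a random set $S$ and a flow $\hat\xi$ with labels in $S$ such that $\hat\xi[v]\ge\xi[v]$ for all $v$, the loads of $\hat\xi$ are at most $\Gamma\kappa$, and
\[
\E\big[g(\pi(S))+\cost(\hat\xi)\big]\le\Gamma W,\qquad W:=\sum_iW_i,\quad W_i:=q_ig(\pi^i)+\cost(\xi^i).
\]
If the deliveries may fall short by a total of $\eta'>0$, the running time is polynomial in the input length and $\log(1/\eta')$.
\end{lemma}

\begin{proof}
We describe one stage. It buys some options and fixes some flow, with loads $O(\kappa)$ and expected total price and cost $O(W)$. It leaves a new instance of the same problem, with capacities $\kappa/2$ and with $W$ halved in expectation. Summing over the stages proves the bounds.

\textbf{Step 1: Shortcuts.} Order the links by decreasing rate, breaking ties arbitrarily. From each route delete every link that does not come strictly after all its predecessors in this order, and let the preceding retained link travel on in its place. By the triangle inequality the cost does not increase, and neither do the loads. Define the rate of a route as the rate of its last link, or $\infty$ if it has none. The unit cost of a route with a link is now at least its rate times the distance between its ends.

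\textbf{Step 2: Lending.} Split the flow ending at each center $v$ into a \emph{light} half and a \emph{heavy} half, each of weight $\xi[v]/2$, so that no light route has a larger rate than a heavy one. Let $m_i$ be the total weight of heavy routes with label $i$. Create a terminal $k_i$ of capacity $m_i$ at the center of $i$.

For every light route $P'$ and heavy route $P$ ending at $v$, redirect the last link of $P'$ to the start of $P$. End the new route at the terminal of the label of $P$, and give it the product of the two weights divided by $\xi[v]/2$. If $P'$ has no link, then neither has $P$, and no redirection is needed. By Step 1, the new unit cost is at most the sum of the two old ones.

The resulting flow $\lambda$ has cost at most $\cost(\xi)$. On links and options it satisfies $\lambda^i(e)\le\xi^i(e)$. Also $\lambda(k_i)=m_i$, and $\lambda^{i'}(k_i)\le2q_{i'}m_i$ because $\xi$ is spread.

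\textbf{Step 3: Sampling.} Apply Lemma~\ref{lem:sample} to $\lambda/16$ with probabilities $q/8$. Terminal $k_i$ receives at most $3m_i$, and at least $m_i/256$ in expectation. So it receives at least $m_i/512$ with constant probability. Repeat this independently a constant number of times, add the flows, and multiply by $512$.

With $\gamma=1/128$, this gives an absolute constant $M\ge16$ with the following property. If $S$ contains each $i$ independently with probability $\min\{1,Mq_i\}$, then some random flow from $S$ has loads at most $M\kappa$, has expected cost at most $MW$, and delivers $m_i$ to each $k_i$ with probability at least $1-\gamma$.

Sample this set $S$ and buy it. By linear programming, find a flow $\nu$ from $S$ with link and option loads at most $M\kappa$ that delivers $x_im_i$ to each $k_i$, where $x_i\in[0,1]$, and that minimizes
\[
\sum_iW_i(1-x_i)+\frac\gamma M\cost(\nu).
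\]
The expected minimum is at most $2\gamma W$. Option $i$ \emph{retires} if $i\in S$ or $x_i\ge1/2$, and \emph{survives} otherwise. Thus $\E\cost(\nu)\le2MW$, and the expected sum of $W_i$ over survivors is at most $4\gamma W$. Every survivor has $q_i<1/M$.

\textbf{Step 4: Finished centers.} We can bring $4m_i$ to the center of every retired option $i$, using $8\nu$, or drawing it from $i$ itself if $i\in S$. Call $v$ \emph{finished} if retired options carry at least half of its heavy flow. Continuing along these heavy routes, with their weights multiplied by $4$, delivers $\xi[v]$ to every finished center. We fix this flow.

\textbf{Step 5: The new instance.} Let $\zeta$ be $4$ times the heavy flow from survivors to unfinished centers. For each such center $\zeta[v]\ge\xi[v]$, so $\zeta^i[v]\le4q_i\zeta[v]$. Also $\zeta^i(e)\le4q_i\kappa_e$. Apply Lemma~\ref{lem:truncate} to $\zeta$, with $4q$ in place of $q$ and $\epsilon=1/4$. Discard the full routes into each $v$ with $\zeta_{\rm full}[v]<\zeta[v]/2$. Let $\xi_+$ be twice the sum of $\zeta_{\rm pre}$ and the remaining full routes.

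Put $q_i^+=16q_i\le1$ for survivors and $q_i^+=0$ otherwise. Then $\xi_+$ is $(q^+,\kappa/2)$-spread:
\begin{itemize}
\item its link loads are at most $\kappa/2$, and $\xi_+^i(e)\le8q_i\kappa_e$ for all resources;
\item the share of $i$ at a center is at most $16q_i$ among prefixes, and at most $8q_i$ among the remaining full routes.
\end{itemize}
Suppose later stages deliver $\xi_+[v]$ to each $v$. Forward the amounts belonging to prefixes along the removed suffixes, also doubled. Each unfinished center then receives at least $\zeta[v]$, since at most half of its flow was discarded. We fix the doubled suffixes, which have loads at most $8\kappa$ and cost at most $8W$.

Each survivor's $W_i$ grows by a factor of at most $16$, so the new $W$ has expectation at most $64\gamma W=W/2$. Positive values $q_i$ grow by a factor of $16$ in each stage and never exceed $1$. The process therefore ends after polynomially many stages. Appendix~\ref{app:arithmetic} bounds the lengths of the numbers.
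\end{proof}

\subsubsection{Finding a Spread Flow with Spare Capacity}

\begin{lemma}\label{lem:linear}
Let $p=1$, $K=8\Gamma$ and $\eta>0$. In time polynomial in the input length and $\log(1/\eta)$, one can find a cut or a random $\eta$-plan of expected value $O(B)$.
\end{lemma}

\begin{proof}
Put $B'=5KB$. By \eqref{eq:centers} and Lemma~\ref{lem:opt}, $\cost(a^*)\le B'$. A \emph{state} is a pair $(a,D)$ where $a$ is an allocation and
\[
\cost(a)\le2B',\qquad0\le D_v\le b_v,\qquad a(v)+D_v\ge b_v\quad(v\in V).
\]
The states form a nonempty polytope. Let $\kappa(a)$ give capacity $a_{jv}$ to link $(j,v)$ and $\sigma_i$ to option $i$. A state $(a',D')$ is a \emph{successor} of $(a,D)$ if some $(Kz,\kappa(a)/K)$-spread flow $\zeta$ satisfies
\[
\cost(\zeta)\le3B',\qquad D'_v\le\zeta[v]+D_v/K\quad(v\in V).
\]
Since $z$ is fixed, these conditions are linear in the two states and $\zeta$. So we can test whether some state is its own successor.

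\textbf{Case 1: some state $(a,D)$ is its own successor.} Then $D_v\le2\zeta[v]$. Apply Lemma~\ref{lem:round} to $\zeta$ with $\eta'=\eta R/2$. Here $W\le2KB+3B'$ by \eqref{eq:z}. The loads of $2\hat\zeta$ are at most $2\Gamma\kappa(a)/K=\kappa(a)/4$. Pushing $2\hat\zeta$ therefore gives an $\eta$-plan of expected value $O(B)$.

\textbf{Case 2: no state is its own successor.} The differences $X'-X$, where $X'$ is a successor of $X$, form a polytope that does not contain $0$. By linear programming we find a linear function that strictly decreases from every state to each of its successors. A state $(a,D)$ minimizing this function has no successor.

For this state, consider the following system in an allocation $\bar a$ and two flows $\xi,\chi$. We write $\psi=\xi+\chi$, and $\out_v$ for the weight of $\psi$ that starts at $v$.
\begin{equation}\label{eq:test}
\begin{gathered}
\cost(\bar a)\le B',\qquad\inn(\psi)\le\bar a,\qquad\bar a(v)+\out_v-\chi[v]\ge b_v,\\
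\psi(e)\le\kappa(a)_e,\qquad\psi^i(e)\le z_i\kappa(a)_e,\qquad\xi^i[v]\le z_iD_v .
\end{gathered}
\end{equation}
The system is jointly linear in $y$ and its unknowns. It is feasible for every $y\in Y$. Indeed, take $\bar a=a^*$ and apply Lemma~\ref{lem:exchange} with $o=0$. Let $\xi$ consist of the routes from $E$ to $D$, and $\chi$ of those from $E$ to $U^*$. If the system is infeasible at the query, Farkas' lemma therefore yields a cut.

Suppose it is feasible. We construct a successor, which is a contradiction. By the triangle inequality, $\cost(\psi)\le\cost(a)+\cost(\bar a)\le3B'$. Apply Lemma~\ref{lem:truncate} to $\psi$ with $\epsilon=1/K$, obtaining $\psi_{\rm pre}$ and $\psi_{\rm full}=\xi_{\rm full}+\chi_{\rm full}$. Starting from $\bar a$, push all these routes \emph{backward}. This is possible because $\inn(\psi)\le\bar a$. The resulting allocation satisfies $a'\le\bar a+a/K$, so $\cost(a')\le2B'$. Moreover,
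\[
a'(v)=\bar a(v)+\out_v-\psi_{\rm pre}[v]-\psi_{\rm full}[v]\ge b_v-\psi_{\rm pre}[v]-\xi_{\rm full}[v].
\]
Let $\zeta$ consist of $\psi_{\rm pre}$ and the routes of $\xi_{\rm full}$ into those centers with $\xi_{\rm full}[v]\ge D_v/K$. By Lemma~\ref{lem:truncate}, \eqref{eq:test} and $z_i\le1/K$, this flow is $(Kz,\kappa(a)/K)$-spread. Finally, $D'_v:=(b_v-a'(v))^+\le\zeta[v]+D_v/K$. So $(a',D')$ is a successor of $(a,D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (A), run the ellipsoid method with Lemma~\ref{lem:linear} and $\eta=\min\{1,\theta/10\}$. For (B), run it with Lemma~\ref{lem:greedy}. Some query yields a plan, and Lemma~\ref{lem:assign} turns it into a solution with the stated guarantees, with constant probability. Repeat, and return the best solution that meets the subsidy bound.
\end{proof}

\subsection{Portfolios for Fair Subsidized Facility Location}

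\begin{proof}[Proof of Corollary~\ref{cor:portfolio}]
We use a grid of norms, in the spirit of \cite{GGKT}. Let $k=\lceil\log_2t\rceil$. For each $p'\in\{k/1,k/2,\dots,k/k\}$, keep the better of the solutions given by Theorem~\ref{thm:main}(B) with $\eta=\delta$ and by \cite[Theorem 4]{GMS}. For any $p$ there is such a $p'\le\min\{p,k\}$ with $1/p'-1/p\le1/k$. Then $\|h\|_p\le\|h\|_{p'}\le2\|h\|_p$ on $\R^t$, so the solution for $p'$ loses only another factor of $2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We determined the dependence of the approximation ratio of FSFL on the subsidy for every fixed $L_p$ norm, and the optimal size of portfolios for conic combinations. Several questions remain. Our bounds for FSFL do not match in general when $p$ varies with $\delta$. We do not know whether the additive $\theta$ can be removed when $\eta>0$. The constant in Theorem~\ref{thm:main}(A) is very large. Finally, Theorem~\ref{thm:conic} bounds the size of the portfolio and the number of oracle calls, but not the time needed to select it.

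\begin{thebibliography}{99}\small
\bibitem{ASS} H.-C. An, M. Singh, O. Svensson. LP-based algorithms for capacitated facility location. \emph{SIAM J. Comput.} 46, 2017.
\bibitem{BBIV} S. Bandyapadhyay, S. Bhowmick, T. Inamdar, K. Varadarajan. Capacitated covering problems in geometric spaces. \emph{SoCG}, 2018.
\bibitem{BaK} N. Bansal, S. Khot. Inapproximability of hypergraph vertex cover and applications to scheduling problems. \emph{ICALP}, 2010.
\bibitem{BhK} A. Bhangale, S. Khot. UG-hardness to NP-hardness by losing half. \emph{Theory of Computing} 18(5), 2022.
\bibitem{BCMN} S. Bhattacharya, P. Chalermsook, K. Mehlhorn, A. Neumann. New approximability results for the robust $k$-median problem. arXiv:1309.4602.
\bibitem{CFLP} R. Carr, L. Fleischer, V. Leung, C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. \emph{SODA}, 2000.
\bibitem{CGTS} M. Charikar, S. Guha, \'E. Tardos, D. Shmoys. A constant-factor approximation algorithm for the $k$-median problem. \emph{J. Comput. Syst. Sci.} 65, 2002.
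\bibitem{CLMQZ} S. Compton, G. Lugosi, J. Mourtada, J. Qian, N. Zhivotovskiy. Ratio covers of convex sets and optimal mixture density estimation. arXiv:2602.16142.
\bibitem{Dab} R. Dabas. A constant-factor approximation for capacitated facility location with outliers. arXiv:2611.04094.
\bibitem{DL} H. Dai, S. Li. Simpler algorithms for capacitated $k$-median with $(1+\epsilon)$-violations using new inequalities. arXiv:2610.23348.
\bibitem{DY} I. Diakonikolas, M. Yannakakis. Succinct approximate convex Pareto curves. \emph{SODA}, 2008.
\bibitem{GGKT} D. Golovin, A. Gupta, A. Kumar, K. Tangwongsan. All-norms and all-$L_p$-norms approximation algorithms. \emph{FSTTCS}, 2008.
\bibitem{GMS} S. Gupta, J. Moondra, M. Singh. Provably small portfolios for multiobjective optimization with application to subsidized facility location. arXiv:2510.20555.
\bibitem{HRT} S. Helfrich, S. Ruzika, C. Thielen. Efficiently constructing convex approximation sets in multiobjective optimization problems. arXiv:2305.15166.
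\bibitem{Li} S. Li. On facility location with general lower bounds. \emph{SODA}, 2019.
\bibitem{LY} C. Lund, M. Yannakakis. On the hardness of approximating minimization problems. \emph{J. ACM} 41, 1994.
\bibitem{Mar} K. Marton. A measure concentration inequality for contracting Markov chains. \emph{Geom. Funct. Anal.} 6, 1996.
\bibitem{NNR} M. Nasz\'odi, F. Nazarov, D. Ryabogin. Fine approximation of convex bodies by polytopes. arXiv:1705.01867.
\bibitem{NRTW} L. Nemesch, S. Ruzika, C. Thielen, A. Wittmann. An adaptive algorithm for the approximation of general linear-parametric optimization problems. arXiv:2606.17552.
\bibitem{PY} C. Papadimitriou, M. Yannakakis. On the approximability of trade-offs and optimal access of web sources. \emph{FOCS}, 2000.
\bibitem{Raz} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27, 1998.
\bibitem{ST} D. Shmoys, \'E. Tardos. An approximation algorithm for the generalized assignment problem. \emph{Math. Program.} 62, 1993.
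\bibitem{Svi} Z. Svitkina. Lower-bounded facility location. \emph{ACM Trans. Algorithms} 6, 2010.
\bibitem{Wol} L. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. \emph{Combinatorica} 2, 1982.
\end{thebibliography}

\appendix

\section{Lower Bound for Conic Combinations}\label{app:conic}

\begin{proof}[Proof of Theorem~\ref{thm:conic}(B)]
Let $\mathcal D=\{x\in\R^N:\sum_ix_i=0,\ \max_ix_i-\min_ix_i\le\ln u\}$ and $h_i(x)=e^{x_i}$. We measure volume by projecting to the first $N-1$ coordinates. Subtracting the mean from the vectors $(b,0)$ with $b\in[0,\ln u]^{N-1}$ maps this cube into $\mathcal D$ with determinant $1/N$. So $\mathcal D$ has volume at least $(\ln u)^{N-1}/N\ge((\ln u)/2)^{N-1}$.

For $x\in\mathcal D$ take $\lambda_i=e^{-x_i}$, so that $x$ has value $N$. Suppose $x'$ is $(1+\varepsilon)$-approximate for $\lambda$, and put $s=x'-x$. Then $\sum_i(e^{s_i}-1-s_i)\le\varepsilon N$. Since $e^w-1-w\ge\frac13\min\{w^2,|w|\}$, the Cauchy--Schwarz inequality gives $\|s\|_1\le(3\varepsilon+\sqrt{3\varepsilon})N\le5N\sqrt\varepsilon$. One point $x'$ thus serves a set of points $x$ of volume at most
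\[
\frac{(10N\sqrt\varepsilon)^{N-1}}{(N-1)!}\le(10e\sqrt\varepsilon)^{N-1}.
\]
Divide the two volumes and use $20e<55$.
\end{proof}

\section{Omitted Proofs for FSFL}\label{app:omitted}

\subsection{Proof of Lemma~\ref{lem:assign}}\label{app:assign}

Take $\phi$ from Lemma~\ref{lem:facilities}, and let $F'=\phi(V)$. Let $x_j$ be the resulting distribution of client $j\in C$ over $F'$, and put $w_f=\sum_jr_jx_j(f)$ and $\bar r=\max_{j\in C}r_j$. The costs of $F'$ sum to at most $(1+\delta+\eta)R\le3R$, so $|F'|\bar r\le3\theta R$.

\textbf{Sampling.} Each client draws $50$ centers independently with probabilities $a_{jv}/r_j$, and may use only their images under $\phi$. A client without revenue draws its home. Among fractional assignments obeying this restriction, choose one whose loads $w'$ minimize $\sum_f(w_f-w'_f)^+$. By the max-flow min-cut theorem, the minimum is $\max_{G\subseteq F'}Z_G$, where
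\[
Z_G=\sum_jr_j\big(x_j(G)-\mathbf 1[j\text{ may use a facility of }G]\big).
\]
Fix $G$ and $j$, and put $s=1-x_j(G)$ and $\tau=49r_j/\bar r\le49$. Client $j$ contributes the factor $e^{-\tau s}(1+(e^\tau-1)s^{50})$ to $\E\exp(49Z_G/\bar r)$. This factor is at most $1$, because for $\tau>0$
\[
\frac{e^{\tau s}-1}{e^\tau-1}=e^{-\tau(1-s)}\,\frac{1-e^{-\tau s}}{1-e^{-\tau}}\ge s^{\tau}\cdot s\ge s^{50}.
\]
Summing over the $2^{|F'|}$ sets and applying Jensen's inequality gives $\E\max_GZ_G\le|F'|\bar r\ln2/49$.

\textbf{Rounding.} We round the chosen fractional assignment as in \cite{ST}. At each facility, pack its fractional clients into unit slots in order of decreasing revenue. Sample an integral matching of clients to slots with these marginals. It covers all clients and all full slots.

The load $X_f$ of facility $f$ has mean $w'_f$. Telescoping over the slots shows that it lies in an interval of length $\bar r$. Hence $\E(w'_f-X_f)^+\le\bar r/4$. The increase in loss is at most $\sum_f(w_f-X_f)^+$, whose expectation is at most $3\theta R(\ln2/49+1/4)<0.8\,\theta R$. It exceeds $0.9\,\theta R$ with probability at most $8/9$.

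\textbf{Distances.} We use a form of Rosenthal's inequality. Let $X=\sum_jX_j$ be a sum of independent nonnegative variables. Splitting on whether $X_j\ge X/p$ gives $X^{p-1}\le(pX_j)^{p-1}+e(X-X_j)^{p-1}$. Multiply by $X_j$, sum over $j$, and take expectations:
\[
\E X^p\le p^{p-1}\sum_j\E X_j^p+e\,\E X\,(\E X^p)^{1-1/p}.
\]
Therefore $\E X^p\le2p^{p-1}\sum_j\E X_j^p+(2e\,\E X)^p$. Apply this to each group, for one draw $v_j$ per client, and sum over the groups. This gives $\E\,g((\ell_{j,v_j})_j)\le2pJ(a)^{1/p}+2e\,g(\ell(a))$.

By \eqref{eq:phi}, summed over the $50$ draws, the expected objective value is $O(KB+\val(a,S))$. It exceeds $20$ times this bound with probability at most $1/20$, and $8/9+1/20<1$. \qed

\subsection{Proof of Lemma~\ref{lem:sample}}\label{app:sample}

The lemma asserts only existence, so the construction need not be efficient. Choose $\tau>0$ that divides all capacities and all ratios of a route's weight to the $q_i$ of its label. Split each route with label $i$ into \emph{tokens}, each representing weight $q_i\tau$. For such a token $T$ write $q_T=q_i$.

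Divide each link and terminal $e$ into $\kappa_e/\tau$ slots. At most $\kappa_e/\tau$ tokens with any one label use $e$. We can thus place the tokens using $e$ in slots so that those in a slot have distinct labels.

\textbf{Pairing.} Initially all tokens are \emph{active}. Process the links in increasing order, and then the terminals. In each slot, repeat the following as long as possible: take two active tokens, neither of which has a partner with the label of the other, and make them \emph{partners}. A token becomes inactive as soon as the $q$-values of its partners sum to at least $1/8$. The partners of a token have distinct labels, and their $q$-values sum to at most $1/4$. This process does not depend on $S$.

Call a token \emph{live} if its label is in $S$ and no label of a partner is. If two tokens of a slot are still active after the slot is processed, then one has a partner with the label of the other. So at most one such token is live.

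\textbf{The flow.} It has two parts.
\begin{enumerate}
\item Each live token that remains active to the end sends $\tau$ along its route.
\item Let $T$ be an inactive token. Suppose exactly one partner $T'$ has its label in $S$, and $T'$ is live. Send $q_T\tau$ along $T'$ until just before the resource where they were paired, and from there along $T$ to its terminal.
\end{enumerate}
A live token carries at most $\tau$ in Part 1 and at most $\tau/4$ for its partners in Part 2. It does so only through slots after which it is still active. These amounts load each resource $e$ by at most $\frac54\kappa_e$. The suffixes in Part 2 add at most $\lambda(e)\le\kappa_e$. In expectation, each step of a token $T$ carries at most $\frac54q_T\tau+q_T\tau$, which bounds the cost.

A token $T$ that remains active is live with probability at least $7q_T/8$. For an inactive token, the event in Part 2 has probability at least $\sum_{T'}q_{T'}(1-\frac14-\frac14)\ge1/16$. Each token therefore delivers at least $q_T\tau/16$ in expectation. \qed

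\subsection{Lengths of Numbers}\label{app:arithmetic}

Queries of the ellipsoid method have polynomial length. In Lemma~\ref{lem:greedy}, round the route weights of each computed move down to a fixed grid of width $2^{-\mathrm{poly}}$. Since $\Delta>\eta R$, the loss in merit fits within the permitted error. All allocations then share a denominator of polynomial length.

In Lemma~\ref{lem:round}, after each stage scale down the routes into each center so that $\xi_+[v]$ lies on a fixed grid. The flow remains spread. Replace it by a basic optimal solution of the linear program that minimizes cost among $(q^+,\kappa/2)$-spread flows with these deliveries. This program has data of polynomial length in every stage, and $W$ does not increase. The total shortfall is at most the grid width times $|V|$ times the number of stages, which can be made at most $\eta'$.

\section{Hardness Results for FSFL}\label{app:hard}

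A \emph{projection game} consists of a bipartite graph $(A,B,E)$, an alphabet $\Sigma$, and maps $\varphi_e:\Sigma\to\Sigma$. A labeling satisfies $e=(v,w)\in A\times B$ if $\varphi_e$ maps the label of $v$ to that of $w$. The \emph{value} of the game is the largest fraction of edges that a labeling satisfies.

\subsection{Proof of Theorem~\ref{thm:hard} for $1<p<\infty$}

Let $\alpha\ge4$ be an integer. By the PCP theorem and parallel repetition \cite{Raz}, it is NP-hard to distinguish games of value $1$ from games of value at most $1/(16\alpha^2)$, with $|\Sigma|=\alpha^{O(1)}$.

\textbf{The set system.} The $n=|E|2^{|\Sigma|}$ elements are the pairs $(e,Z)$ with $Z\subseteq\Sigma$. For $w\in B$ and $b\in\Sigma$ there is a set $\{(e,Z):w\in e,\ b\in Z\}$. For $v\in A$ and $b\in\Sigma$ there is a set $\{(e,Z):v\in e,\ \varphi_e(b)\notin Z\}$. Each element lies in at most $2|\Sigma|$ sets. A labeling of value $1$ selects sets that partition the elements.

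Suppose the value is at most $1/(16\alpha^2)$, and choose sets of total size at most $\alpha n$. An average edge has at most $2\alpha$ chosen labels at its ends, so at least half the edges have at most $4\alpha$. If such an edge has a satisfying pair of chosen labels, a random choice among the chosen labels satisfies it with probability at least $1/(4\alpha^2)$. Hence at least a quarter of all edges have at most $4\alpha$ labels and no satisfying pair. At least $\epsilon n$ elements are therefore uncovered, where $\epsilon=2^{-4\alpha-2}$.

\textbf{The instance.} Put $M=\lceil4\alpha/\epsilon\rceil$, $L=\lceil(8\alpha^pM/\epsilon)^{1/(p-1)}\rceil$ and $Q=\lceil1/\theta\rceil$. Take a vertex for each element and each set. For each incidence $x\in S$, attach to $x$ a path of $ML$ unit edges, called a \emph{leg}, and join its far end to $S$ by an edge of length $L$. The \emph{spider} of $x$ consists of $x$ and its legs. Use the shortest-path metric, capped at $ML$.

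Every vertex has a facility. A set vertex $S$ has cost $|S|$ and revenue $|S|$. An element vertex has cost $1$ and no revenue. Each other vertex has cost $1$ and revenue $1$. All revenue is divided among clients of revenue $1/Q$. The groups are as follows.
\begin{itemize}
\item The clients at set vertices form one group, with membership $1/(QnL)$.
\item Each client on a leg forms its own group, with a rational membership $\mu$ such that $\frac12\le QnML\mu^p\le1$.
\item Each spider vertex has one more client, without revenue, in its own group with membership $2\alpha$.
\end{itemize}

\textbf{Completeness.} Close only the facilities of the sets in the partition. Each such set sends one unit of revenue to the end of each of its legs, and the revenue on these legs moves one step inward. All facilities break even, and the objective value is at most $2^{1/p}\le2$.

\textbf{Soundness.} Consider a solution of value at most $\alpha$. All spider facilities are open. Clients of closed sets travel at least $L$, so the closed sets have total size at most $\alpha n$ and leave at least $\epsilon n$ elements uncovered. Let $G$ consist of the open set vertices and the spiders of uncovered elements. The costs in $G$ exceed the revenue located in $G$ by at least $\epsilon n$.

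Revenue entering $G$ from a closed set travels at least $ML$, so it amounts to at most $\alpha n/M\le\epsilon n/4$. Revenue entering from another spider travels at least $L$, so it amounts to at most
\[
\frac{\alpha^p}{Q(\mu L)^p}\le2\alpha^pnML^{1-p}\le\frac{\epsilon n}4 .
\]
The loss is thus at least $\epsilon n/2$, while $R\le4|\Sigma|nML$. The subsidy is at least $\epsilon/(8|\Sigma|ML)=2^{-O(\alpha p/(p-1))}$. This exceeds $\eta$ for a suitable $\alpha=\Omega((1-1/p)\log(1/\eta))$. \qed

\subsection{Proof of Theorem~\ref{thm:hard} for $p=\infty$}

Bhangale and Khot \cite{BhK} proved that for every $\gamma>0$ there is an alphabet $\Sigma$ for which the following is NP-hard. Given a game that is regular on the side $A$ and whose maps $\varphi_e$ are bijections, distinguish between two cases:
\begin{itemize}
\item some labeling satisfies all edges incident to a set $A'\subseteq A$ of size at least $(1/2-\gamma)|A|$;
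\item the value is at most $\gamma$.
\end{itemize}
Put $k=\lfloor1/(32\eta)\rfloor$, $\beta=1/(8k)$ and $T=\ln(24/\beta)$, and choose $\gamma<\beta/(24k^2T^2)$. Let $\nu_\beta$ be the law of a random subset of $\Sigma$ that contains each label independently with probability $\beta$.

\textbf{The instance.} There is a \emph{site} $(v,Z)$ for each $v\in A$ and $Z\subseteq\Sigma$, and distinct sites are at distance $1$. Each site has a facility of cost $\nu_\beta(Z)/|A|$ and a \emph{marker} client without revenue. The costs sum to $1$. Further clients, in no group and placed at any site, have total revenue $R=1-\beta/3$. They have a common revenue that divides $R$ and all costs, and that is small enough for the given $\theta$.

There is a group for each choice of $w\in B$, edges $e_s=(v_s,w)$ and sets $Z_s$, for $s\in[k]$, such that no label lies in more than three of the sets $\varphi_{e_s}(Z_s)$. The membership of a marker is the number of times its site occurs among the $(v_s,Z_s)$. The instance has polynomial size.

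\textbf{Completeness.} Close the sites $(v,Z)$ for which $v\in A'$ and $Z$ contains the label of $v$. They cost at least $\beta/3$ in total, so the revenue pays for all other sites. If $(v_s,Z_s)$ is closed, then $\varphi_{e_s}(Z_s)$ contains the label of $w$. So every group has distance at most $3$.

\textbf{Soundness.} Since $\eta\le\beta/4$, an $\eta$-subsidized solution closes sites of total cost at least $\beta/12$. Let $\mathcal F_v=\{Z:(v,Z)\text{ is closed}\}$, and call $v$ \emph{dense} if $\nu_\beta(\mathcal F_v)\ge\beta/24$. At least a fraction $\beta/24$ of $A$ is dense.

For dense $v$, we couple $Z\sim\nu_\beta(\cdot\mid\mathcal F_v)$ with $X\sim\nu_{1/k}$ one label at a time, as in Marton's method \cite{Mar}. Let $q_b$ be the conditional probability that $b\in Z$, given the earlier coordinates of $Z$. Draw a fresh uniform number in $[0,1]$. Put $b$ in $Z$ if this number is at most $q_b$, and in $X$ if it is at most $1/k=8\beta$.

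The binary relative entropy $\mathrm{KL}(q\|\beta)$ is nonnegative and at least $q\ln(q/\beta)-q$, so it is at least $(q-8\beta)^+$. Write $\alpha_v(b)=\Pr[b\in Z\setminus X]$. The chain rule gives
\[
\sum_b\alpha_v(b)=\sum_b\E(q_b-8\beta)^+\le\ln\frac1{\nu_\beta(\mathcal F_v)}\le T .
\]

Fix $w\in B$ with a dense neighbor. Let $\alpha_w(b)$ be the average of $\alpha_v(\varphi_e^{-1}(b))$ over the edges $e=(v,w)$ with $v$ dense. Choose $k$ such edges $e_s=(v_s,w)$ independently and uniformly.

Next choose $X_1,\dots,X_k\subseteq\Sigma$. Independently for each $b$, let $\{s:b\in X_s\}$ equal each subset of $[k]$ of size one or two with probability $1/k^2$, and be empty otherwise. The sets $X_s$ are pairwise independent, each has law $\nu_{1/k}$, and no label lies in more than two of them.

Finally, draw each $Z_s\in\mathcal F_{v_s}$ from the coupling for $v_s$, conditioned on $X=\varphi_{e_s}^{-1}(X_s)$, with fresh randomness. The sets $\varphi_{e_s}(Z_s)\setminus X_s$ are pairwise independent. The probability that some two of them intersect is at most
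\[
k^2\sum_b\alpha_w(b)^2\le k^2T\max_b\alpha_w(b).
\]
If they are disjoint, then the sites $(v_s,Z_s)$ form a group. All of them are closed, so the solution has value at least $k$.

Suppose the solution has value less than $k$. Then $\max_b\alpha_w(b)\ge1/(k^2T)$ for every $w$ with a dense neighbor. Give each such $w$ a maximizing label, and give each dense $v$ the label $b$ with probability at least $\alpha_v(b)/T$. By regularity on $A$, this satisfies an expected fraction at least $\beta/(24k^2T^2)>\gamma$ of the edges, a contradiction. So every $\eta$-subsidized solution has value at least $k=\Omega(1/\eta)$. \qed

\end{document}
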